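\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teoA}{Theorem}
\renewcommand{\theteoA}{\Alph{teoA}}
\newtheorem{corA}[teoA]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The local geometries of compact Lorentzian ECS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ECS manifold is a pseudo-Riemannian manifold with parallel Weyl tensor that is neither conformally flat nor locally symmetric. We determine which Lorentzian ECS metrics occur, locally, on compact ECS manifolds. In odd dimensions all of them do. In each even dimension exactly one algebraic type of the Weyl tensor is excluded, and all metrics of the other types occur. The criterion extends to every signature when the endomorphism representing the Weyl tensor is diagonalizable over $\R$. In each dimension $n\ge5$, all generic Lorentzian ECS metrics occur on one manifold: the product of a torus and the three-dimensional Heisenberg nilmanifold.
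\end{abstract}
\maketitle

\section*{Introduction and main results}

One speaks of an \emph{essentially conformally symmetric}, or \emph{ECS}, manifold when a pseudo-Riemannian metric in dimension $n\ge4$ has $\nabla W=0$, while neither $W$ nor $\nabla R$ vanishes identically. Such metrics exist for all $n\ge4$ \cite{Roter} and are indefinite \cite{DR77}. Their \emph{rank}, equal to $1$ or $2$, is that of Olszak's null parallel distribution $\D$ \cite{Olszak}. Lorentzian ECS manifolds have rank one.

By \cite[Theorem 4.1]{DR09}, see also \cite{DTcorr}, a rank-one ECS metric is locally of the form
\begin{equation}\label{model}
\big[f(t)\langle v,v\rangle+\langle Av,v\rangle\big]\,dt^2+dt\,ds+\langle\cdot,\cdot\rangle,\qquad (t,s,v)\in I\times\R\times V.\tag{$\ast$}
\end{equation}
Here $(V,\langle\cdot,\cdot\rangle)$ is a pseudo-Euclidean space of dimension $m=n-2$, the endomorphism $A\ne0$ of $V$ is traceless and self-adjoint, and $f$ is a smooth function on an interval $I$. The algebraic type of $W$ amounts to $A$, taken up to isometries and positive factors.

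Compact ECS manifolds were first constructed by Derdzinski and Roter \cite{DR10}, and then in all dimensions $n\ge5$ by Derdzinski and Terek \cite{DTnew}; see also \cite{DTlh}. In these constructions $A$ is not prescribed: it is found, together with $f$, so as to fit the spectrum of an integer matrix. On the negative side, there are no compact four-dimensional ECS manifolds that are Lorentzian \cite{DR08} or, more generally, of rank one \cite[Corollary F]{DT}. Further restrictions on the topology and the universal covering appear in \cite{DT,DTtop,DTrr} and are surveyed in \cite{Terek}.

These results leave open the basic question of \emph{which local ECS geometries occur on compact manifolds}. We answer it whenever $A$ is diagonalizable over $\R$, and so completely in the Lorentzian case. Call $A$ \emph{exceptional} if
\begin{equation}\label{exc}
\parbox{.78\textwidth}{$n$ is even and $A$ has a negative eigenvalue whose eigenspace is a hyperplane of $V$ on which $\langle\cdot,\cdot\rangle$ is definite.}\tag{$\ast\ast$}
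\end{equation}

\begin{teoA}\label{A}
Let $A$ be diagonalizable over $\R$ and not exceptional. Then, whatever $f$ may be, every point of \eqref{model} has a neighborhood isometric to an open subset of a compact, geodesically complete ECS manifold.
\end{teoA}

\begin{teoA}\label{B}
No compact rank-one ECS manifold has an exceptional $A$.
\end{teoA}

For Lorentzian metrics $\langle\cdot,\cdot\rangle$ is definite, and the two theorems combine as follows.

\begin{corA}\label{C}
A point of an $n$-dimensional Lorentzian ECS manifold fails to have a neighborhood isometric to an open subset of a compact ECS manifold if and only if $n$ is even and $A$ is conjugate to a positive multiple of $\mathrm{diag}(n-3,-1,\dots,-1)$.
\end{corA}

When $n=4$, every Lorentzian $A$ has this form. The known four-dimensional obstruction is thus the first member of an infinite series, and there are no other obstructions. The sign matters: for even $n\ge6$, the type $\mathrm{diag}(3-n,1,\dots,1)$ does occur.

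In the Lorentzian case, genericity in the sense of \cite{DT} means that $A$ has $n-2$ distinct eigenvalues. Let $\mathrm{Nil}^3$ be the quotient of the three-dimensional Heisenberg group by its integer lattice.

\begin{teoA}\label{D}
If $n\ge5$ and $A$ has $n-2$ distinct real eigenvalues, the compact manifold in Theorem \ref{A} may be chosen diffeomorphic to $T^{n-3}\times\mathrm{Nil}^3$, with the leaves of $\D^\perp$ diffeomorphic to $T^{n-4}\times\mathrm{Nil}^3$.
\end{teoA}

The leaves in the examples of \cite{DR10,DTnew} are tori. The possibility of nilmanifold leaves was pointed out in \cite[Section 5]{DR07}. We make no claim about rank two, or about endomorphisms $A$ that are not diagonalizable over $\R$.

Several ingredients come from earlier work. The passage from solutions of $\ddot u=(f+A)u$ to compact quotients is that of \cite{DR10,DTnew}, and Theorem \ref{B} relies on the structure theorems of \cite{DT}. For constant $f$, which gives the locally symmetric Cahen--Wallach spaces, compact quotients were studied by Kath and Olbrich \cite{KO}. The frequency relations and algebraic units in Section \ref{s:small} have counterparts in their work. The main new step is the construction in Sections \ref{s:events}--\ref{s:glue}, which imposes no relation on the eigenvalues of $A$.

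\section*{How the paper is organized}

Throughout, $A$ is diagonalizable over $\R$ and $\Lambda$ is the set of eigenvalues of $-A$. Those of odd multiplicity are denoted by $\lambda_1<\dots<\lambda_\nu$.

\medskip\noindent\textbf{Part I.} Sections \ref{s:hill} and \ref{s:control} deal with scalar differential equations. Section \ref{s:quot} reduces Theorem \ref{A} to finding certain invertible matrix solutions, and Section \ref{s:matrix} lists the solutions to be used. Theorem \ref{B} is proved in Section \ref{s:B}.

\medskip\noindent\textbf{Part II.} Section \ref{s:small} proves Theorem \ref{A} for $\nu\le3$. For $\nu\ge4$, we describe building blocks in Section \ref{s:events}, arrange them in Section \ref{s:schedule}, and glue them in Section \ref{s:glue}. Theorem \ref{D} follows in Section \ref{s:D}.

\section{Hill's equation}\label{s:hill}

Let $f$ have period $p$, and let $M_\lambda\in\mathrm{SL}(2,\R)$ be the monodromy matrix of $\ddot u=(f-\lambda)u$. If a complex solution has independent real and imaginary parts, its argument $\theta$ is strictly monotone. The \emph{rotation number} is $\rho(\lambda)=\lim_{t\to\infty}|\theta(t)|/t$. We use the following standard facts \cite{MW,JM}.
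\begin{enumerate}[(H1)]
\item There is $\lambda_*$ such that the conditions $\lambda\le\lambda_*$, $\rho(\lambda)=0$, and the existence of a real solution without zeros are equivalent. For $\lambda\le\lambda_*$ there are positive Floquet solutions with multipliers $\mu(\lambda)^{\pm1}$, where $\mu$ is strictly decreasing and $\mu(\lambda_*)=1$.
\item $\rho$ is continuous in $(f,\lambda)$ and nondecreasing in $\lambda$. If $\lambda'<\lambda$ and $M_\lambda$ is elliptic or equals $\pm\Id$, then $\rho(\lambda')<\rho(\lambda)$.
\item If $0<p\rho(\lambda)<\pi$, then $M_\lambda$ is elliptic, and some solution $z$ with increasing argument satisfies $z(t+p)=\ee^{\ii p\rho(\lambda)}z(t)$.
\end{enumerate}
Call $\mu>1$ \emph{quadratic} if $\mu^k+\mu^{-k}\in\Z$ for some integer $k\ge1$. Such numbers are dense in $(1,\infty)$.

\section{Control of transfer matrices}\label{s:control}

By a \emph{system} we mean a family of equations
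\begin{equation}\label{sys}
\dot u=\alpha v,\qquad \dot v=(\beta-\lambda\tau)u,
\end{equation}
where $\alpha\ge0$, $\tau\ge0$ and $\beta$ are piecewise smooth functions independent of $\lambda$. Hill's equation is the case $\alpha=\tau=1$. We refer to $u$ as the solution, and to $(u(t),v(t))$ as its \emph{data} at $t$. If solutions $y,w$ have the Wronskian $\ve$, then $w/y$ has the derivative $\ve\alpha/y^2$.

Consider a compact interval on which $\alpha=1$, $\tau$ is a positive constant, and $\beta$ is smooth and nonconstant. Its transfer matrices for all $\lambda\in\Lambda$ form a point of $\mathrm{SL}(2,\R)^\Lambda$. We call the interval a \emph{cell} if this point depends submersively on smooth variations of $\beta$ supported in the interior. By the inverse function theorem,
\begin{equation}\label{adjust}
\parbox{.84\textwidth}{the transfer matrices of a cell may be replaced, independently of one another, by any nearby matrices, through a change of $\beta$ which tends to zero with the change of the matrices.}
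\end{equation}
We call this \emph{adjusting} the cell. A slightly adjusted cell is still a cell.

\begin{lem}\label{cell}
An interval as above is a cell whenever $\beta$ is constant on some open subinterval.
\end{lem}

\begin{proof}
We use the classical Lenard recursion for products of solutions. Rescaling $\Lambda$, assume that $\tau=1$. The variation of a transfer matrix, multiplied by the inverse of that matrix, has as its entries the integrals of the variation of $\beta$ against $\pm u_1u_2$, $u_1^2$, $-u_2^2$, for a basis $u_1,u_2$ of solutions. If submersivity fails, then $\sum_\lambda q_\lambda=0$ for some quadratic forms $q_\lambda$ in the solutions, not all zero. They satisfy
\begin{equation}\label{third}
\dddot q_\lambda=4(\beta-\lambda)\dot q_\lambda+2\dot\beta q_\lambda .
\end{equation}
Where $\beta$ is constant, the $\dot q_\lambda$ lie in distinct eigenspaces of $d^2/dt^2$ and add up to $0$. Hence every $q_\lambda$ is constant there.

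The sums $Q_l=\sum_\lambda\lambda^lq_\lambda$ obey $4\dot Q_{l+1}=-\dddot Q_l+4\beta\dot Q_l+2\dot\beta Q_l$. They do not all vanish, while $Q_0=0$. The first nonzero one, $Q_l$, is therefore a constant $c$, and $\beta=2Q_{l+1}/c+\mathrm{const}$. This turns \eqref{third} into an autonomous system for the $q_\lambda$. Being constant on a subinterval, its solution is constant everywhere. So is $\beta$, a contradiction.
\end{proof}

\section{The models and their compact quotients}\label{s:quot}

The manifold \eqref{model} with nonconstant $f$ is an ECS manifold, called a \emph{model}. It is geodesically complete if $I=\R$ \cite[Section 3]{DTnew}. The solutions $u\colon I\to V$ of $\ddot u=(f+A)u$ form a space $\E$ with the symplectic form $\Omega(u,w)=\langle\dot u,w\rangle-\langle u,\dot w\rangle$.

Let $\sigma=(p,C)$ consist of a translation $p$ preserving $I$ and $f$, and a linear isometry $C$ of $V$ commuting with $A$. It acts on $\E$ by $(\sigma u)(t)=Cu(t-p)$. According to \cite[Theorem 6.1]{DT}, the isometries of the model preserving $dt$ are the triples $(\sigma,r,u)$, with $(r,u)\in\R\times\E$, acting by
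\begin{equation}\label{action}
(t,s,v)\mapsto\big(t+p,\ s+r-\langle\dot u(t+p),2Cv+u(t+p)\rangle,\ Cv+u(t+p)\big).
\end{equation}
Their product is $(\sigma,r,u)(\hat\sigma,\hat r,\hat u)=(\sigma\hat\sigma,\,r+\hat r-\Omega(u,\sigma\hat u),\,u+\sigma\hat u)$. The triples with trivial $\sigma$ form the Heisenberg group $\mathrm H=\R\times\E$. For a subspace $\cL\subseteq\E$, the subgroup $\R\times\cL$ is simply transitive on $\{t\}\times\R\times V$ exactly when evaluation at $t$ is an isomorphism $\cL\to V$.

The objects $\E,\Omega,\sigma$ make sense for any periodic system \eqref{sys}, with $-A$ in place of $\lambda$ and $v$ in place of $\dot u$. Given such a system, call a nondegenerate $A$-invariant subspace $V'\subseteq V$ \emph{admissible} if there are a period $p>0$, an isometry $C$ of $V'$ commuting with $A$, and a space $\cL$ of $V'$-valued solutions such that
\begin{enumerate}[(a)]
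\item evaluation $u\mapsto u(t)$ is an isomorphism $\cL\to V'$ for every $t$,
\item $\sigma=(p,C)$ preserves $\cL$ and a lattice in $\cL$ on which $\Omega$ is integer-valued.
\end{enumerate}
Since $\sigma$ may be replaced by its powers, orthogonal sums of admissible subspaces are admissible.

\begin{lem}\label{quot}
If $V$ is admissible for some periodic system containing a cell, the conclusion of Theorem \ref{A} holds for $A$ and every $f$.
\end{lem}

\begin{proof}
Let the given point have $t=t_0$. Insert into each period a short interval on which $\alpha=\tau=1$ and $\beta$ is a copy of $f$ near $t_0$. Approximate the coefficients in $L^1$ by smooth periodic ones with $\alpha,\tau>0$, leaving them unchanged near $t_0$ and on almost all of the cell. Then use \eqref{adjust} to restore the original monodromy matrices for all $\lambda\in\Lambda$.

If solutions are identified through their initial data, $\sigma$ and $\Omega$ have not changed, so (b) still holds. Condition (a) persists over one period of $\sigma$ by continuity, and hence everywhere.

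Now apply the Liouville substitution. With the new variable $\int\!\sqrt{\alpha\tau}\,dt$ and $h=(\tau/\alpha)^{1/4}$, the functions $hu$ solve Hill's equation with the potential $\beta/\tau+\ddot h/h$. This potential is smooth and periodic, is nonconstant on the cell, and after a translation agrees with $f$ near $t_0$. The substitution preserves $\Omega$, (a) and (b).

In the resulting model, let $\Gamma$ be the group of all $(\sigma^k,r,u)$ with $k,r\in\Z$ and $u$ in the lattice. Its elements with $k=0$ form a cocompact lattice in $\R\times\cL$, and $\R\times\cL$ is simply transitive on each level of $t$. As $\sigma$ shifts $t$ by $p$, the action of $\Gamma$ is free, properly discontinuous and cocompact.
\end{proof}

\section{Matrix solutions}\label{s:matrix}

Choose an orthonormal eigenbasis of $A$. Split it into $\nu$ \emph{single} vectors, one for each $\lambda_i$, and \emph{pairs} of vectors sharing an eigenvalue. For the span $V'$ of some basis vectors, a space $\cL$ with (a) amounts to an everywhere invertible square \emph{matrix solution}, each row of which consists of solutions of \eqref{sys} for the corresponding $\lambda$. Every skew-symmetric form has integer entries in some basis, so that
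\begin{equation}\label{per}
\text{$V'$ is admissible if it has a periodic, everywhere invertible matrix solution.}
\end{equation}

\begin{lem}\label{pair}
The plane spanned by a pair with the eigenvalue $\lambda$ is admissible if $M_\lambda$ has finite order, or if there are positive Floquet solutions with multipliers $\mu^{\pm1}$, where $\mu$ is quadratic.
\end{lem}

\begin{proof}
In the first case apply \eqref{per} to the matrix with the rows $(y,-w)$ and $(w,y)$, for independent solutions $y,w$. In the second use the diagonal matrix formed by the two Floquet solutions. Then $\Omega=0$ on $\cL$, and a power of $\sigma$ is conjugate to an element of $\mathrm{SL}(2,\Z)$.
\end{proof}

\begin{lem}\label{W}
For any solutions $y_i,w_i$ belonging to $\lambda_i$, $i=1,\dots,\nu$, the function
\begin{equation}\label{det}
y_1\cdots y_\nu\,(w_1/y_1+\dots+w_\nu/y_\nu)
\end{equation}
is the determinant of a matrix solution for the span of the single vectors.
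\end{lem}

Indeed, the matrix $[y_i\delta_{ij}+w_i]$ has the determinant $y_1\cdots y_\nu(1+\sum w_i/y_i)$, and one may replace $w_\nu$ by $w_\nu-y_\nu$.

\begin{lem}\label{chain}
Let $z_0,\dots,z_{k+1}$ be complex solutions without zeros, with arguments $\theta_j$. Suppose that $z_0,z_{k+1}$ belong to two single vectors, and $z_1,\dots,z_k$ to $k$ pairs. For any choice of signs and of the constant, the span of these vectors has a matrix solution which is singular exactly where
\[
\pm\theta_0\pm2\theta_1\pm\dots\pm2\theta_k\pm\theta_{k+1}+\mathrm{const}\in\pi\Z .
\]
Its entries are linear combinations of the $z_j$ and $\bar z_j$.
\end{lem}

\begin{proof}
To $(\xi_0,\dots,\xi_k)\in\C^{k+1}$ assign the solution with the real components $\mathrm{Re}\,(z_0\xi_0)$, $\mathrm{Re}\,(z_{k+1}\xi_k)$ and the complex components $z_j\xi_{j-1}-\bar z_j\xi_j$, $1\le j\le k$. It vanishes at $t$ for some $\xi\ne0$ exactly when $\theta_{k+1}-\theta_0+2(\theta_1+\dots+\theta_k)\in\pi\Z$ at $t$. Each $z_j$ may be conjugated or multiplied by a constant.
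\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

Suppose that a compact rank-one ECS manifold $M$, with the fundamental group $\Gamma$, has an exceptional $A$. By \cite[Corollary F]{DT}, $m\ge4$. The eigenvalues $\lambda_1<\lambda_2$ of $-A$ have multiplicities $1$ and $m-1$. The isometries of $V$ commuting with $A$ form the compact group $K=\mathrm O(1)\times\mathrm O(m-1)$.

\medskip\noindent\emph{Step 1: the universal covering is a model.} As in \cite[Section 5]{DT}, $V$ is the space of parallel sections of $\D^\perp\!/\D$ on the universal covering. An element of $\Gamma$ multiplies $dt$ by some $q$ and acts on $V$ by an isometry $C$ with $CAC^{-1}=q^2A$. Since $A$ is not nilpotent, $q=\pm1$. Passing to a double covering, we have $q=1$ and $C\in K$.

The parallel field spanning $\D$ now descends to $M$, and so is complete. A $K$-invariant Euclidean norm on $V$ gives a fibre norm in $\D^\perp\!/\D$ over $M$. Lift the elements of $V$ to a $\Gamma$-invariant complement of $\D$ in $\D^\perp$. The lifts are bounded for the pullback of a Riemannian metric on $M$, hence complete. These are the hypotheses of \cite[Lemma 1.2]{DT}, which yields completeness of the leaves of $\D^\perp$. By \cite[Theorems A and C]{DT}, a compact rank-one ECS manifold with complete leaves is covered by a model.

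\medskip\noindent\emph{Step 2: an invariant subspace.} The group $\Gamma$ acts by \eqref{action}. Its translations $p$ are not all zero, as $M$ is compact, and they form a discrete group, as $f$ is nonconstant. Thus $I=\R$, and some $(\sigma,r,u)\in\Gamma$ has the least positive $p$. The subgroup $\Gamma_0\subseteq K\ltimes\mathrm H$ given by $p=0$ acts affinely and cocompactly on each leaf.

Being finitely generated and discrete in a group of polynomial growth, $\Gamma_0$ is virtually nilpotent \cite{Gromov}. A compact complete affine manifold with nilpotent holonomy has unipotent linear holonomy \cite[Theorem A]{FGH}. Since $K$ has no nontrivial unipotent elements, $\Sigma=\Gamma\cap\mathrm H$ has finite index in $\Gamma_0$.

Let $N$ be the connected subgroup of $\mathrm H$ in which $\Sigma$ is a cocompact lattice \cite[Chapter II]{Rag}. It acts properly, hence freely, on each leaf. Its dimension is the cohomological dimension $m+1$ of $\Sigma$, so that it is also transitive. Furthermore, $N$ contains the center of $\mathrm H$: otherwise it would be Abelian and project onto an isotropic subspace of $\E$ of dimension $m+1$. Therefore $N=\R\times\cL$, with $\cL$ satisfying (a). Conjugation by $(\sigma,r,u)$ preserves $\Sigma$ and $N$, and is trivial on the center of $\mathrm H$. Consequently,
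\begin{equation}\label{integer}
\parbox{.8\textwidth}{$\sigma\cL=\cL$, and $\sigma|_\cL$ has an integer characteristic polynomial and the determinant $\pm1$.}
\end{equation}

\medskip\noindent\emph{Step 3: $\lambda_2\le\lambda_*$.} Write $\E=W_1\oplus(W_2\otimes V_2)$, where $W_i$ is the plane of scalar solutions for $\lambda_i$, and $V_2$ is the eigenspace of dimension $m-1$. Functionals $\xi\in W_1^*$ and $\eta\in W_2^*$ define a linear map $\cL\to V$. Its determinant has the form
\[
P(\xi,\eta)=\xi_1Q_1(\eta)+\xi_2Q_2(\eta),
\]
with binary forms $Q_i$ of the odd degree $m-1$. By \eqref{integer}, $P$ is invariant, up to sign, under the simultaneous action of $M_{\lambda_1}$ and $M_{\lambda_2}$. By (a), $P(\xi_t,\eta_t)\ne0$ for the functionals $\xi_t,\eta_t$ of evaluation at any $t$.

Suppose that $\lambda_2>\lambda_*$. Every element of $W_2$ then has a zero, and so $Q_1,Q_2$ have no common real linear factor. In particular, $\cL$ is not the sum of its intersections with the two summands of $\E$, as $P$ would then have a factor of odd degree in $\eta$ alone. Thus $\sigma$ has a common eigenvalue on the two summands. Since $C\in K$,
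\begin{equation}\label{moduli}
\text{the eigenvalues of $M_{\lambda_1}$ and $M_{\lambda_2}$ have the same moduli.}
\end{equation}

The equation $P=0$ defines a rational map $\varphi\colon[\eta]\mapsto[\xi]$ between real projective lines, intertwining the two monodromies. Its topological degree $d$ is odd, because $(Q_1,Q_2)$ is an odd self-map of $\R^2\smallsetminus\{0\}$. As $[\xi_t]$ never equals $\varphi[\eta_t]$, we get $\rho(\lambda_1)=|d|\rho(\lambda_2)\ge\rho(\lambda_2)$. By (H2), $M_{\lambda_2}$ acts on the projective line as a hyperbolic or nontrivial parabolic transformation.

All complex periodic points of such a transformation are real. The common roots of $Q_1,Q_2$ form a finite invariant set without real points, which must therefore be empty. Hence the algebraic degree of $\varphi$ is $m-1\ge3$.

On the other hand, by \eqref{moduli}, suitable projective coordinates give $\varphi(kx)=k\varphi(x)$ with $k>1$ in the hyperbolic case. In the parabolic case $M_{\lambda_1}$ fixes the real point $\varphi(\infty)$, and we may arrange that $\varphi(x+1)=\varphi(x)+\mathrm{const}$. Then $\varphi(x)/x$, or respectively $\varphi'$, is constant. So $\varphi$ has degree at most one, a contradiction.

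\medskip\noindent\emph{Step 4: the arithmetic contradiction.} By (H1), $\mu_1>\mu_2\ge1$, where $\mu_i=\mu(\lambda_i)^2$. Hence $\cL$ splits into invariant subspaces of dimensions $1$ and $m-1$. On the first, $\sigma^2$ has an eigenvalue $\zeta=\mu_1^{\pm1}$. On the second, its eigenvalues have the moduli $\mu_2^{\pm1}$. One of them, $\omega$, is positive, since $m-1$ is odd and so $\sigma$ has a real eigenvalue there.

As $\det\sigma^2|_\cL=1$, we have $\mu_2>1$ and $\zeta=\omega^k$ for some integer $k$. Every Galois conjugate of $\zeta$ is an eigenvalue of $\sigma^2|_\cL$, and also the $k$th power of an eigenvalue. The absolute value of the logarithm of its modulus is thus at least $|k|\log\mu_2=\log\mu_1$. The only such eigenvalue is $\zeta$. By \eqref{integer}, $\zeta$ is then a positive rational unit, so that $\zeta=1$. This contradicts $\mu_1>1$. \qed

\section{Proof of Theorem \ref{A} when $\nu\le3$}\label{s:small}

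We verify the hypothesis of Lemma \ref{quot}. Fix an even, nonconstant, smooth function $\phi$ of period $1$ which vanishes near $0$. A \emph{short potential} is
\[
f(t)=c+\epsilon\phi(t/p).
\]
Here $c$ ranges over a compact interval, $\epsilon\ne0$ is small, and $p$ is so small that $p\rho(\lambda)<\pi/10$ for all $\lambda\in\Lambda$. By Lemma \ref{cell}, $[0,p]$ is a cell. As $\epsilon\to0$, $\rho(\lambda)$ tends to $\sqrt{\lambda-c}$ if $\lambda>c$, and $p^{-1}\log\mu(\lambda)$ tends to $\sqrt{c-\lambda}$ if $\lambda<c$.

By (H1), (H3) and \eqref{adjust}, an arbitrarily small adjustment makes any given $M_\lambda$ satisfy one of the conditions of Lemma \ref{pair}, without affecting the other monodromies. So we only need to treat the single vectors, together with some pairs of our choice, and the remaining pairs that share an eigenvalue with these.

If $\nu=0$, there is nothing more to do. If $\nu=1$, choose $c$ with $\lambda_*=\lambda_1$. A positive periodic solution times $\Id$ makes the whole $\lambda_1$-eigenspace admissible.

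\subsection*{The case $\nu=3$}
Write $\rho_i=\rho(\lambda_i)$. For $\epsilon=0$, the function $\rho_3-\rho_2-\rho_1$ of $c<\lambda_1$ has a positive derivative and changes sign. Take its zero, and set $p=\pi/(k\rho_1)$ for a large integer $k$. The implicit function theorem in the variables $(c,p)$ gives, for small $\epsilon\ne0$, a short potential with $p\rho_1=p(\rho_3-\rho_2)=\pi/k$. Adjust it, keeping these relations, so that $p\rho_2/\pi$ is rational.

Let $z_i$ be as in (H3), with arguments $\theta_i$. The derivatives $\dot\theta_i$ are close to $\rho_i$. Thus $\theta_1$ and $\theta_3-\theta_2$ are increasing, and each gains $\pi$ in time $kp$. Normalize both to vanish at $0$. In Lemma \ref{W}, take $(y_i,w_i)$ to be $(\mathrm{Im}\,z_1,\eta\,\mathrm{Re}\,z_1)$, $(\mathrm{Re}\,z_2,-\mathrm{Im}\,z_2)$ and $(\mathrm{Re}\,z_3,\mathrm{Im}\,z_3)$. Then \eqref{det} equals $|z_1z_2z_3|$ times
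\[
\sin\theta_1\sin(\theta_3-\theta_2)+\eta\cos\theta_1\cos\theta_2\cos\theta_3 .
\]
The first term is positive except on $kp\Z$, where the second equals $\eta\cos^2\theta_2$. On $kp\Z$, the function $\theta_2$ takes finitely many values modulo $\pi$, and a suitable $\theta_2(0)$ keeps them away from $\pi/2$. For small $\eta>0$ the periodic function above is therefore positive. The three monodromies have finite order, so \eqref{per} and Lemma \ref{pair} apply.

\subsection*{The case $\nu=2$}
As $A$ is not exceptional, pairs exist. Let $\lambda_0$ be the least eigenvalue carrying a pair. For a suitable eigenbasis, one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda_0<\lambda_2$;
\item $\lambda_0=\lambda_2$, and some $\lambda_+>\lambda_2$ carries a pair;
\item $\lambda_0>\lambda_2$, or $\lambda_0=\lambda_2$ and one of its pairs spans an indefinite plane.
\end{enumerate}

\medskip\noindent\emph{Case} (iii). Let $\Pi$ be the plane of a pair at $\lambda_0$, indefinite if $\lambda_0=\lambda_2$. The function $\sqrt{c-\lambda_1}-\sqrt{c-\lambda_2}-2\sqrt{c-\lambda_0}$ changes sign on $(\lambda_0,\infty)$. Hence some short potential has $\lambda_0<\lambda_*$ and
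\begin{equation}\label{rel}
\mu_1=\mu_2\mu_0^2,\qquad\text{where }\mu_i=\mu(\lambda_i).
\end{equation}
Form $\cL$ by multiplying the two single vectors and $\Pi$ by positive Floquet solutions on which the shift acts by $\mu_1$, $\mu_2^{-1}$ and $\mu_0^{-1}$. Then (a) holds and $\Omega=0$ on $\cL$. The adjustments below preserve \eqref{rel}, and $C$ fixes the single vectors.

If $\Pi$ is indefinite, adjust the $\mu_i$ to be rational powers of $3+2\sqrt2$. Let $C$ have the eigenvalues $(\mu_2\mu_0)^{\pm1}$ on $\Pi$. Then $\sigma|_\cL$ is diagonalizable with the eigenvalues $\mu_1^{\pm1},\mu_2^{\pm1}$, and some power of it preserves a lattice.

If $\Pi$ is definite, let $\iota_1,\iota_2$ be the real embeddings of $\mathbb Q(2^{1/4})$, and $\iota_0$ a complex one. By Dirichlet's unit theorem, an adjustment and passage to a multiple of the period give
\[
(\mu_1,\mu_2^{-1},\mu_0^{-1})=(\iota_1\xi,\iota_2\xi,|\iota_0\xi|)
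\]
for some unit $\xi$. Let $C$ rotate $\Pi$ by $\arg\iota_0\xi$. Then $\sigma$ acts on $\cL\cong\R^2\times\C$ as multiplication by $\xi$, and preserves the ring of integers. Since $|\iota_0\xi|^2$ is a unit of $\Z[\sqrt2]$, the number $\mu_0$ is quadratic.

In both situations Lemma \ref{pair} covers the other pairs at $\lambda_0$.

\medskip\noindent\emph{Cases} (i) \emph{and} (ii). Set $k=1$ and $(\lambda_-,\lambda_+)=(\lambda_0,\lambda_2)$ in (i). Set $k=2$ and $\lambda_-=\lambda_2$ in (ii). We apply Lemma \ref{chain} to the single vectors, a pair at $\lambda_-$ and, in (ii), a pair at $\lambda_+$. It thus suffices to find periodic zero-free solutions for $\lambda_1,\lambda_-,\lambda_+$ such that, for one choice of the sign,
\begin{equation}\label{Theta}
\Theta=k\theta_+-(k+1)\theta_-\mp\theta_1\quad\text{has}\quad\sup\Theta-\inf\Theta<\pi .
\end{equation}
Put $F=k\rho(\lambda_+)-(k+1)\rho(\lambda_-)$. For constant potentials $c<\lambda_-$, the function $F$ has a positive derivative and a unique zero $c_*$.

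First let $c_*\le\lambda_1$. Then $|F|<\rho(\lambda_1)$ for some constant potential $c<\min(\lambda_1,\lambda_-)$. Indeed, take $c=c_*$ if $c_*<\lambda_1$, and $c$ slightly less than $c_*$ otherwise. The inequality persists for a short potential with small $\epsilon$. Now increase $c$ until $\lambda_*=\min(\lambda_1,\lambda_-)$. At that moment $|F|\ge0=\rho(\lambda_1)$ if $\lambda_1<\lambda_-$, while $|F|=\rho(\lambda_2)>\rho(\lambda_1)$ if $\lambda_-\le\lambda_1$.

On the way we obtain $F=\pm\rho(\lambda_1)$ with $\rho(\lambda_-)>0$. Here either $\rho(\lambda_1)>0$, or else $\lambda_1=\lambda_*$ carries no pair and has a positive periodic solution, for which $\theta_1=0$. Adjust the elliptic monodromies to have finite order, keeping the relation. For the solutions of (H3), $\Theta$ has period $p$ and varies by less than $6\pi/10$ over a period. This gives \eqref{Theta}.

Now let $c_*=\lambda_1+\kappa_0^2$ with $\kappa_0>0$. All $\lambda\in\Lambda\smallsetminus\{\lambda_1\}$ exceed $c_*$, and $\lambda_1$ carries no pair. We use the classical reflectionless potential $\lambda_1+\kappa^2-2\kappa^2\,\mathrm{sech}^2\kappa t$, a Darboux transform of a constant \cite{Crum}. It has the solutions
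\begin{equation}\label{jost}
\ee^{\ii rt}(r+\ii\kappa\tanh\kappa t),\qquad r=\sqrt{\lambda-\lambda_1-\kappa^2}.
\end{equation}
Let $r_\pm$ be the values of $r$ for $\lambda_\pm$ and $\kappa=\kappa_0$. Since $kr_+=(k+1)r_-$, the odd function
\[
\chi(x)=(k+1)\arctan(x/r_-)-k\arctan(x/r_+)
\]
is increasing, with values in $(-\pi/2,\pi/2)$.

For large $p$, let $y>0$ be the even $p$-periodic function equal to $\mathrm{sech}\,\kappa t$ for $|t|\le p/4-1$ and to $4\ee^{-\kappa p/2}\cosh\kappa(p/2-|t|)$ for $p/4\le|t|\le p/2$, the two being joined by a fixed cutoff. The potential $f=\lambda_1+\ddot y/y$ has the solution $y$ for $\lambda_1$, with $\theta_1=0$. By Lemma \ref{cell}, $[-p/2,p/2]$ is a cell. On it, $f$ differs from the reflectionless potential by $o(1)$ in $L^1$ as $p\to\infty$. For $\lambda\ne\lambda_1$, the monodromy is therefore, in the coordinates $(ru,\dot u)$, within $o(1)$ of a rotation by $rp+2\arctan(\kappa/r)$.

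Take $\kappa=\kappa_0+\xi/p$, with $\xi$ near $\xi_0=2\chi(\kappa_0)/a$. Here $a>0$ is the derivative of $F$ with respect to $\kappa$, for constant potentials $\lambda_1+\kappa^2$, at $\kappa_0$. For $\xi=\xi_0$ each rotation angle is a nonconstant affine function of $p$, up to $o(1)$. So we can let $p\to\infty$ along a sequence for which all the angles stay away from $\pi\Z$, uniformly for $\xi$ near $\xi_0$.

The monodromies are then elliptic, with Floquet solutions uniformly within $o(1)$ of \eqref{jost} on $[-p/2,p/2]$. On this interval,
\[
\Theta(t)=a\xi t/p-\chi(\kappa_0\tanh\kappa_0t)+\mathrm{const}+o(1).
\]
By the intermediate value theorem, $\Theta$ is periodic for some $\xi=\xi_0+o(1)$. Both $a\xi_0t/p$ and $\chi(\kappa_0\tanh\kappa_0t)$ have the sign of $t$ and absolute value at most $\chi(\kappa_0)<\pi/2$. Hence \eqref{Theta} holds for large $p$. Finally, adjust the elliptic monodromies to have finite order, keeping $M_{\lambda_1}$ unchanged and $\Theta$ periodic. \qed

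\section{Events}\label{s:events}

From now on $\nu\ge4$. We want $M_{\lambda_i}=\pm\Id$ for all $i$, with \eqref{det} nowhere zero. The idea is that $w_i/y_i$ is nearly constant while $|y_i|$ is very large, so that the index $i$ may then be ignored. To bring $|y_i|$ back, we pass through a piece of the system that has a bound state for $\lambda_i$, which turns growth into decay. Fix the signs
\[
\ve_\nu=1,\qquad\ve_{\nu-1}=\ve_{\nu-2}=\ve_1=-1,\qquad\ve_i=(-1)^{\nu-1-i}\ \text{ for }2\le i\le\nu-3 .
\]

The \emph{background} is the system with $\alpha=1$, $\tau=\delta$ and $\beta=1+\delta\phi$, for small $\delta>0$. Its intervals $[k,k+1]$, $k\in\Z$, are cells. For $\lambda$ in a given finite set it has positive Floquet solutions $\psi^\pm_\lambda$, with multipliers $\mu_\lambda^{\pm1}$ and data $(1,\pm g_\lambda)$ at $0$. As $\delta\to0$, we have $g_\lambda\to1$, $\mu_\lambda\to\ee$, and $\psi^-_\lambda/\psi^+_\lambda\to\ee^{-2t}$ uniformly on $[0,\infty)$.

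An \emph{event} is a system obtained by cutting the background at $0$ and inserting a compact \emph{core}, possibly empty. A \emph{bound state} is a nonzero solution decaying at both ends. We call $\lambda$ \emph{idle} if it has no bound state, and the nonzero solutions decaying at either end have no zeros.

In a \emph{marked} event, each index $i\in\{1,\dots,\nu\}$ is declared to be of one of three kinds:
\begin{itemize}
\item \emph{idle}, in which case $\lambda_i$ must be idle;
\item \emph{reset}, in which case $\lambda_i$ must have a bound state;
\item \emph{active}, in which case we are given a quotient $x_i=w_i/y_i$ of solutions for $\lambda_i$ with the Wronskian $\ve_i$, where $y_i$ is unbounded at both ends.
\end{itemize}
An active index has the finite \emph{displacement} $\ve_i[x_i(\infty)-x_i(-\infty)]$. We are also given a function $S=\mathrm{const}+\sum_{\rm active}x_i$ with $S(\pm\infty)\ne0$, and we require one of the following.
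\begin{enumerate}[(M1)]
\item Neither $S\prod_{\rm active}y_i$ nor the bound state of any reset index has a zero.
\item The index $\nu$ is active, and the core contains an interval, parametrized as $[-1,1]$, with $\alpha=1$. On it $S$ is a positive multiple of $t$, no active $y_i$ vanishes, and the bound state of one reset index $j$, with $\ve_j=-1$, equals $t$. Apart from these two zeros at $t=0$, (M1) holds.
\end{enumerate}
A marked event may be \emph{rescaled}, by multiplying $S$ and all the $x_i$ by a positive constant.

For a nondecreasing affine function $\kappa(\lambda)$, a \emph{kick} is a unit interval with $\alpha=0$ and $\beta-\lambda\tau=-\kappa(\lambda)$. It sends $(u,v)$ to $(u,v-\kappa u)$.

Given $\lambda'<\lambda''$, let the core of the event $E(\lambda',\lambda'')$ consist of a kick, then $[-1,1]$ with $\alpha=1$ and $\beta=\tau=0$, and then the same kick again. (This is a string with two point masses.) We choose $\kappa(\lambda')=g_{\lambda'}$ and $\kappa(\lambda'')=g_{\lambda''}+1$. Let $e_\lambda$ and $o_\lambda$ be the even and odd solutions equal to $1$ and $t$ on $[-1,1]$. Then $e_{\lambda'}$ and $o_{\lambda''}$ are bound states. The former has no zeros, and the latter vanishes only at $0$. Put
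\[
\omega=(\lambda-\lambda')/(\lambda''-\lambda'),
\]
and write $e_i,o_i,\omega_i$ when $\lambda=\lambda_i$.

\begin{lem}\label{event}
Let $G$ be a set of $h\ge2$ indices with $\omega_i\notin\{0,1\}$. Suppose that $h=2$, or that $\omega_i>0$ for all $i\in G$. There are nonzero numbers $r_i$, $i\in G$, alternating in sign and positive for the largest index, such that the following holds in $E(\lambda',\lambda'')$ for all small $\delta$.
\begin{enumerate}[\normalfont(a)]
\item The odd function $S=\sum_Gr_io_i/e_i$ equals $t$ on $[-1,1]$, and $S\prod_Ge_i$ vanishes only at $0$.
\item $S(\infty)$ is finite and nonzero, with the sign of $\prod_G(-\omega_i)$.
\item The limit of $o_i/e_i$ at $\infty$ is negative if $0<\omega_i<1$, and positive if $\omega_i<0$ or $\omega_i>1$.
\item No $\lambda\in\Lambda\smallsetminus\{\lambda',\lambda''\}$ has a bound state. Those with $\lambda<\lambda'$ are idle, and have $e_\lambda,o_\lambda>0$ for $t>0$.
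\end{enumerate}
\end{lem}

\begin{proof}
First let $\delta=0$, so that $\kappa=1+\omega$. At the distance $t$ to the right of the core,
\begin{equation}\label{eo}
e_\lambda=(\zeta-\omega)\sinh t,\qquad o_\lambda=(\zeta+1-\omega)\sinh t,
\end{equation}
where $\zeta=\ee^{-t}/\sinh t$ decreases from $\infty$ to $0$. This gives (c), and (d) except for idleness. For $\omega<0$, the solution decaying at $-\infty$ has the data $(1,-\omega)$ after the first kick. It leaves the core positive with $v/u>-1$, so that it stays positive and grows. Symmetry completes the proof of (d).

Let $T(\zeta)=((\zeta-\zeta_0)^2+1)(\zeta+1)^{h-2}$, and define the $r_i$ by
\[
\frac{T(\zeta)}{\prod_G(\zeta-\omega_i)}=1+\sum_G\frac{r_i}{\zeta-\omega_i}.
\]
Then $\sum r_i=\sum\omega_i-2\zeta_0+h-2$, and we choose $\zeta_0$ so that this sum is $1$. As $T(\omega_i)>0$, the $r_i$ have the stated signs. Now $S=t$ on $[-1,1]$. To the right of the core, \eqref{eo} gives $S=T(\zeta)/\prod_G(\zeta-\omega_i)$, and hence
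\[
S\,\textstyle\prod_Ge_i=T(\zeta)\sinh^ht>0 .
\]
This proves (a) and (b).

To the right of the core, $e_\lambda/\psi^+_\lambda$ and $o_\lambda/\psi^+_\lambda$ are affine functions of $\psi^-_\lambda/\psi^+_\lambda$, and converge uniformly on $[0,\infty]$ as $\delta\to0$. After this normalization the inequalities above are strict on $[0,\infty]$. They therefore persist for small $\delta$.
\end{proof}

We use five types of marked events. In the first three, the indices in $G$ are active, with $x_i=r_io_i/e_i$. The signs $\ve_i$ were chosen to be those of the $r_i$. Indices not mentioned are idle.
\begin{itemize}
\item[$\mathrm I_\lambda$:] $E(\lambda,\lambda_{\nu-2})$, where $\lambda_1\le\lambda<\lambda_{\nu-2}$, with $G=\{i\ne\nu-2:\lambda_i>\lambda\}$. It resets $\nu-2$, and also $i$ if $\lambda=\lambda_i$. It satisfies (M2).
\item[$\mathrm{II}_\lambda$:] $E(\lambda_{\nu-2},\lambda)$, where $\lambda>\lambda_{\nu-2}$ and $\lambda\ne\lambda_{\nu-1},\lambda_\nu$, with $G=\{\nu-1,\nu\}$. It resets $\nu-2$. The index $1$ is also active, with $x_1=\eta e_1/o_1$ for small $\eta>0$, and has negative displacement. Here $o_1S=t^2+\eta$ on $[-1,1]$, and $e_1/o_1$ is bounded elsewhere. So (M1) holds.
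\item[$\mathrm{III}_\lambda$:] $E(\lambda,\lambda_{\nu-1})$, where $\lambda\in(\lambda_{\nu-3},\lambda_{\nu-1})\smallsetminus\Lambda$, with $G=\{\nu-2,\nu\}$. It resets $\nu-1$ and satisfies (M2).
\item[IV:] The core is one kick, with $\kappa=2g_{\lambda_\nu}+\lambda-\lambda_\nu$, and $S$ is a nonzero constant. It resets $\nu$. For $\delta=0$, and so for small $\delta$, no other $\lambda\in\Lambda$ has a bound state, and those with $\lambda<\lambda_\nu$ are idle.
\item[V:] The core is empty, and only $\nu$ is active. The function $x_\nu$ is a positive multiple of $(\psi^+-\psi^-)/(\psi^++\psi^-)$, or of minus its reciprocal, where $\psi^\pm=\psi^\pm_{\lambda_\nu}$. With (M1) satisfied, the first choice realizes any limits $S(-\infty)<S(\infty)$ of the same sign, and the second any limits $S(-\infty)>0>S(\infty)$.
\end{itemize}

In types I and II, an idle index $i$ may be \emph{activated}, by adding $x_i=\ve_i\eta_io_i/e_i$ to $S$ for small $\eta_i>0$. By Lemma \ref{event}(c),(d), this preserves (M1) or (M2), and gives $i$ a positive displacement.

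In types I--III the function $S$ is odd. Call $|S(\infty)|$ the \emph{size} of the event. The event is \emph{rising} if $S(\infty)>0$, and \emph{falling} otherwise. By the description of type V,
\begin{equation}\label{link}
\parbox{.84\textwidth}{an event of type V can match the limits of $S$ between two events of types I--III if both are rising, or if one is rising and the other is falling and of larger size.}
\end{equation}

\section{The schedule}\label{s:schedule}

\begin{lem}\label{schedule}
For small $\delta$ there is a finite cyclic sequence of marked events, some of them satisfying {\rm(M2)}, with the following properties.
\begin{enumerate}[\normalfont(a)]
\item $S(\infty)$ for each event equals $S(-\infty)$ for the next.
\item For each index, the events in which it is active alternate with those in which it is reset. Each reset lies exactly midway between the two neighboring activities.
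\item The displacements of each index $i<\nu$ add up to $0$.
\item Every $\lambda\in\Lambda$ of even multiplicity is idle in all the events if $\lambda<\lambda_1$, and has a bound state in exactly one event if $\lambda>\lambda_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We place the events at the positions $\frac18\Z$, taken modulo a multiple of $2^{\nu-3}$, in the pattern of a binary counter. At the odd multiples of $2^d$, for $0\le d<\nu-3$, put $\mathrm I_{\lambda_i}$ with $i=\nu-3-d$.

The multiples of $2^{\nu-3}$ receive the following events, whose number fixes the length of the cycle. In each of them all idle indices are activated.
\begin{itemize}
\item At $0$, an event $X$ of type $\mathrm{II}_\lambda$, with $\lambda>\lambda_\nu$ and $\lambda\notin\Lambda$.
\item One event $Y$ of type $\mathrm I_\lambda$, with $\lambda\in(\lambda_{\nu-3},\lambda_{\nu-2})\smallsetminus\Lambda$.
\item One event $\mathrm I_\lambda$ or $\mathrm{II}_\lambda$ for each $\lambda\in\Lambda$ of even multiplicity with $\lambda>\lambda_1$.
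\end{itemize}
At the odd multiples of $\frac12$ put $\mathrm{III}_\lambda$ with $\lambda<\lambda_{\nu-2}$, except that at $\frac12$ itself we take $\lambda>\lambda_{\nu-2}$. Type V goes to the odd multiples of $\frac14$, and type IV to those of $\frac18$. Fix $\delta$ small enough for these finitely many events.

Property (d) is clear. As for (b), the index $\nu$ is active at the multiples of $\frac14$ and reset between them. The index $\nu-1$ is active at the integers and reset at the half-integers, and the reverse holds for $\nu-2$. An index $i=\nu-3-d$ is active at the multiples of $2^{d+1}$ and reset at the odd multiples of $2^d$.

To achieve (c), we rescale the events in three stages. The signs of the displacements are read off from Lemma \ref{event}(c).

First fix the events at integer positions other than $X$ and $Y$. An index $i$ with $2\le i\le\nu-3$ has negative displacement whenever it belongs to $G$, which it does in $\mathrm I_{\lambda_1}$. We take the $\eta_i$ so small that its total displacement so far is negative.

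Next, such an index has positive displacements in $X$ and $Y$. The index $1$ has a negative one in $X$ and a positive one in $Y$. Prescribe these values so that the totals vanish for all $i\le\nu-3$. For all sufficiently large scale factors of $X$ and $Y$, the prescribed values are attained by suitable small $\eta,\eta_i$. The displacement of $\nu-1$ is negative in $X$, positive in $Y$, and proportional to the respective factor. So two large factors can be chosen to make its total vanish.

Finally, the event at $\frac12$ is falling and gives $\nu-2$ a positive displacement. The other events of type III are rising and give it negative ones. Make those at positions other than $\pm\frac12$ smaller in size than all events at integer positions. Make the one at $\frac12$ larger than those at $0$ and $1$, and so large that the total displacement of $\nu-2$ so far is positive. Then cancel this total by rescaling the event at $-\frac12$.

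The events at $-1,0,1$ have $h=2$ and are rising. Hence \eqref{link} provides the events of type V needed for (a), and the constants $S$ in type IV are chosen to match.
\end{proof}

\section{Proof of Theorem \ref{A} when $\nu\ge4$}\label{s:glue}

Join the cores of the events of Lemma \ref{schedule} by \emph{gaps}, each made of $2\ell$ background cells. This gives a periodic system. We adjust finitely many cells per period, their number not depending on $\ell$. By \eqref{adjust}, each $\lambda\in\Lambda$ can be treated separately. An adjustment made for one eigenvalue changes the solutions for the others only inside that cell. Below, $o(1)$ refers to $\ell\to\infty$.

\medskip\noindent\emph{Step 1: the solutions $y_i$.} Fix $i$, and write $\psi^\pm,\mu$ for $\psi^\pm_{\lambda_i},\mu_{\lambda_i}$. In each event choose a \emph{reference solution}. It is $y_i$ if $i$ is active, and the bound state if $i$ is reset. In the idle events between an activity and the next reset, it is a solution decaying at $-\infty$. In the other idle events it is one decaying at $+\infty$.

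Consider a gap between an activity and the next reset. The reference solution on its left has the form $a\psi^++b\psi^-$, with $a\ne0$. The one on its right is a multiple of $\psi^+$. At the middle of the gap, the data of the former differ from those of $a\psi^+$ by the relative error $O(\mu^{-2\ell})$. An adjustment of size $o(1)$ in a middle cell therefore continues the left reference solution as the right one times $\mathrm{const}\cdot\mu^{2\ell}$.

Proceed in this way from an activity to the next reset and, symmetrically, backwards from the following activity. By Lemma \ref{schedule}(b), we obtain two multiples of the bound state whose ratio does not depend on $\ell$. Its sign is absorbed by changing the sign of $(y_i,w_i)$ in the later activity. Its absolute value is made equal to $1$ by adjusting a fixed number of further middle cells in the gap before the reset, each multiplying $\psi^+$ by a factor close to $1$. We take these factors so close to $1$ that, for all $\lambda\in\Lambda$, solutions entering such a cell with data nearly proportional to those of $\psi^\pm_\lambda$ have no zeros in it.

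The result is a solution $y_i$, periodic up to sign. Outside the adjusted cells it is a multiple of the reference solution on each core and the adjoining halves of gaps. The multiple is $\pm1$ in the active events.

\medskip\noindent\emph{Step 2: the quotients $x_i$.} Choose solutions $w_i$ with the Wronskians $\ve_i$, and put $x_i=w_i/y_i$ and $\widehat S=x_1+\dots+x_\nu$. Around an event in which $i$ is active, $x_i$ equals the $x_i$ of that event plus a constant.

Consider the interval from the middle of the gap following an activity to the middle of the gap preceding the next one. On it, $|y_i|\ge\mathrm{const}\cdot\mu^{\ell+d}$, where $d$ is the number of cells to the nearer endpoint. As $\dot x_i=\ve_i\alpha/y_i^2$, the function $x_i$ varies there by $o(1)$. The only exception is the interior of the interval $[-1,1]$ in (M2), when $i=j$. There $x_j=\mathrm{const}+\eta/t$ with $0<\eta=o(1)$, so the net change is again $o(1)$.

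By Lemma \ref{schedule}(c), each $x_i$ with $i<\nu$ changes by $o(1)$ over a period. Take a cell adjacent to a core in which $i$ is active. Composing its transfer matrix with a unipotent matrix that fixes the data of $y_i$ adds a constant to $x_i$ from that cell on. An adjustment of size $o(1)$ thus makes $x_i$ periodic.

On the interval $[-1,1]$ of an event satisfying (M2), we have
\[
\widehat S=c_0+ct+\eta/t+R(t).
\]
Here $c>0$ does not depend on $\ell$, while $R$ collects the other inactive indices, so that $R(0)=0$ and $\dot R=o(1)$. Choose the additive constant in $x_\nu$ to make $c_0=0$ in one such event. By Lemma \ref{schedule}(a), $c_0=o(1)$ in the next one. We make it zero by a unipotent adjustment for $\lambda_\nu$ in the cell preceding that core, and continue through a full period. Then $\widehat S$ is periodic, and hence so is $x_\nu$. Thus
\begin{equation}\label{trivial}
M_{\lambda_i}=\pm\Id\qquad\text{for }i=1,\dots,\nu .
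\end{equation}

\medskip\noindent\emph{Step 3: eigenvalues of even multiplicity.} If $\lambda<\lambda_1$, connect the solutions decaying at $-\infty$ in all the events, as in Step 1. This gives a positive Floquet solution $y$ whose multiplier tends to $\infty$. One more adjustment of size $o(1)$ makes the multiplier quadratic. The other Floquet solution, $y\int_t^\infty\alpha/y^2$, is also positive.

If $\lambda>\lambda_1$, use the basis formed by the data of $\psi^\pm_\lambda$. Each gap has the transfer matrix $\mathrm{diag}(\mu_\lambda^{2\ell},\mu_\lambda^{-2\ell})$. The upper left entry of the matrix of a core vanishes exactly when there is a bound state. By Lemma \ref{schedule}(d), this happens for one core per period. Adjust the next cell so as to follow that core by a rotation through a small angle $\theta$. If there are $k$ events per period, then
\[
\mathrm{tr}\,M_\lambda=\mu_\lambda^{2k\ell}\,(c\sin\theta+o(1)),\qquad c\ne0,
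\]
uniformly in $\theta$. The trace vanishes for some $\theta=o(1)$, and then $M_\lambda^4=\Id$.

\medskip\noindent\emph{Step 4: the determinant.} We claim that $\widehat S\,y_1\cdots y_\nu$ has no zeros for large $\ell$. On the intervals $[-1,1]$ of (M2) it is a nonvanishing multiple of $t\widehat S=ct^2+\eta+tR>0$.

Away from these intervals no inactive $y_i$ vanishes. In each event, fix a compact neighborhood of the core containing the adjacent cells and all zeros of the active $y_i$. On it, $\widehat S\prod_{\rm active}y_i$ differs by $o(1)$ from the function $\pm S\prod_{\rm active}y_i$ of that event, which has no zeros there. Outside these neighborhoods no $y_i$ vanishes. There $\widehat S$ is within $o(1)$ of the function $S$ of the nearest event, and so is bounded away from $0$. The claim follows.

By Lemma \ref{W}, \eqref{trivial} and \eqref{per}, the span of the single vectors is admissible. By \eqref{trivial}, Step 3 and Lemma \ref{pair}, so is the plane of every pair. Lemma \ref{quot} completes the proof of Theorem \ref{A}. \qed

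\section{Proof of Theorem \ref{D}}\label{s:D}

Here $\nu=m\ge3$ and there are no pairs. In Sections \ref{s:small} and \ref{s:glue}, the space $\cL$ came from a periodic matrix solution $[y_i\delta_{ij}+w_i]$, with nonzero Wronskians of $y_i,w_i$. We may therefore assume that $C=\Id$ and $\sigma=\Id$ on $\cL$.

Identify $\xi\in\R^m$ with the solution having the components $\xi_iy_i+a(\xi)w_i$, where $a(\xi)=\sum\xi_i$. Then $\Omega=a\wedge b$ on $\cL$, where $b(\xi)=\sum b_i\xi_i$ and $b_i$ is, up to sign, the Wronskian of $y_i,w_i$. Multiplying the first row of the matrix by a constant, we can ensure that $b$ is not proportional to $a$. Thus $\Omega$ has rank two on $\cL$, and this is unaffected by the proof of Lemma \ref{quot}. Hence $N=\R\times\cL$ is the product of $\R^{n-4}$ and the three-dimensional Heisenberg group.

Let $\Sigma\subseteq N$ be the product of the two integer lattices. The isometry $(\sigma,0,0)$ commutes with $N$, and $(t,h)\mapsto h\cdot(t,0,0)$ identifies $\R\times N$ with the model. The quotient of the model by the group generated by $(\sigma,0,0)$ and $\Sigma$ is therefore
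\[
(\R/p\Z)\times(\Sigma\backslash N)=T^{n-3}\times\mathrm{Nil}^3 .
\]
The leaves of $\D^\perp$ are the levels of $t$, that is, the copies of $\Sigma\backslash N$. \qed

\end{document}
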